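# Radiative Damping of Rabi Oscillations and the Final Asymmetric Populations of a Two-Component Matter-Wave Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak mismatch of scattering lengths extinguishes Rabi oscillations of arbitrary amplitude in a bright soliton held in a long open waveguide. The soliton emits atoms and follows closed-form rate equations, uniformly for all times. It ends in the lower dressed state, which fixes the asymmetric hyperfine populations. The damping is exponential except at one ratio of the mismatches, where it is algebraic.

PACS numbers: 03.75.Lm, 03.75.Mn, 05.45.Yv

Bright solitons in attractive Bose-Einstein condensates [1,2] acquire an internal dynamics when a microwave field couples two hyperfine states. For equal scattering lengths a spin rotation reduces the problem to the integrable Manakov system [3,4], and the populations oscillate forever. For unequal scattering lengths, Xiong [5] found in two simulations that the oscillation dies out, leaving the population ratios $0.32:0.68$ and $0.35:0.65$. The closest analytical work is that of Pelinovsky and Yang [6], who obtained exponential and algebraic radiative decay of small internal oscillations of vector solitons by asymptotic expansions. Formal perturbation theory is also available for Manakov solitons [7] and for the radiative decay of driven scalar solitons [8]. Rigorous results treat small neighborhoods of a stationary state [9–11] or the integrable case [12]. To our knowledge, none of them follows an oscillation of finite amplitude to its final state.

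In this Letter we solve that problem for a weak mismatch in an open waveguide. We derive the damping law at every amplitude and prove that it holds for all times, although a finite fraction of the atoms is radiated. The main new tool maps the fluctuations of a soliton with rotating polarization onto a free field with a repulsive point interaction.

We describe the spinor $\psi=(\psi_1,\psi_2)^T$ by the coupled Gross-Pitaevskii equations

$$
i\psi_t=-\psi_{zz}+\Gamma\sigma\psi-\chi_\ell(z)\,[G(\psi)+\varepsilon F(\psi)],\tag{1}
$$

where $G=2|\psi|^2\psi$, $F_j=2c_j|\psi_j|^2\psi_j$ and $\Gamma\sigma=\delta\sigma_3+\Omega\sigma_1$. The detuning $\delta=\Gamma\cos\beta$ and the Rabi frequency $\Omega=\Gamma\sin\beta>0$ are in units of the radial trap frequency. The mismatches are $C_j=\varepsilon c_j=|a_{jj}|/|a_{12}|-1$. For $\chi_\ell\equiv1$ this is the model of Ref. [5], with $\psi=(2N|a_{12}|/a_r)^{1/2}\phi$.

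We model an open guide by letting atoms move freely far from the soliton. Thus $\chi_R(z)=\chi(z/R)$, where $0\le\chi\le1$ is smooth and even, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The damping law will depend on neither $\chi$ nor $\ell$. Equation (1) conserves

$$
\mathcal M=\int|\psi|^2dz,\qquad 
\mathcal E=\int\left[|\psi_z|^2+\Gamma\psi^\dagger\sigma\psi-\chi_\ell(|\psi|^4+\varepsilon W)\right]dz,\tag{2}
$$

with $W=\sum_jc_j|\psi_j|^4$. Its solutions are global, bounded in $H^1$, and keep their Sobolev regularity [13].

In the special case $\varepsilon=0$, $\chi_\ell\equiv1$, there are exact solitons

$$
\psi=Q(z)\left[\sqrt x\,e^{i\alpha_+}|+\rangle+\sqrt{1-x}\,e^{i\alpha_-}|-\rangle\right],\qquad Q=\eta\,\mathrm{sech}\,\eta z,\tag{3}
$$

with $\dot\alpha_\pm=\eta^2\mp\Gamma$. The dressed states $|+\rangle=(\cos\frac\beta2,\sin\frac\beta2)^T$ and $|-\rangle=(\sin\frac\beta2,-\cos\frac\beta2)^T$ have populations $N_+=2\eta x$ and $N_-=2\eta(1-x)$. The hyperfine populations are $N_{1,2}=\eta(1\pm s_3)$, where

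$$
s_3=(2x-1)\cos\beta+2\sqrt{x(1-x)}\,\sin\beta\cos\varphi,\qquad\varphi=\alpha_--\alpha_+=2\Gamma t+\varphi_0.\tag{4}
$$

For $\varepsilon\ne0$, the parameters $\eta$ and $x$ drift in the slow time $\tau=\varepsilon^2t$. Put $a=(c_1+c_2)/4$, $b=(c_1-c_2)/4$, $k_m=(2m\Gamma-\eta^2)^{1/2}$, and

$$
\begin{aligned}
W_1&=2\sqrt{x(1-x)}\,\sin\beta\,[b+a(2x-1)\cos\beta], & W_2&=a\,x(1-x)\sin^2\beta,\\
B_1&=2x\sin\beta\,[b+a(4x-3)\cos\beta], & B_2&=2a\,x\sqrt{x(1-x)}\,\sin^2\beta .
\end{aligned}\tag{5}
$$

With $\rho_m=(\pi^2m\Gamma/2k_m)\,\mathrm{sech}^2(\pi k_m/2\eta)$, define

$$
\begin{aligned}
R_m^+&=\rho_m\left|(k_m+i\eta)\sqrt x\,W_m-\tfrac23k_m\sqrt{1-x}\,B_m\right|^2,\\
R_m^-&=\rho_m\left|(k_m+i\eta)\sqrt{1-x}\,W_m+\tfrac23k_m\sqrt x\,B_m\right|^2 .
\end{aligned}\tag{6}
$$

These are the rates at which $m$ atoms drop from $|+\rangle$ to $|-\rangle$ while one atom is ejected in the state $|\pm\rangle$. The damping law is

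$$
\frac{dN_+}{d\tau}=-\sum_{m=1}^2\left[(m+1)R_m^++mR_m^-\right],\qquad
\frac{dN_-}{d\tau}=\sum_{m=1}^2\left[mR_m^++(m-1)R_m^-\right].\tag{7}
$$

**Theorem.** *Fix $\Omega>0$, $\delta$, $(c_1,c_2)\ne(0,0)$, $0<\eta_0<\sqrt{2\Gamma}$ and $0<x_0<1$. Let $\varepsilon>0$ be small and $\ln^2\varepsilon\le\ell\le\varepsilon^{-1/4}$. Let $\psi(0)\in H^4$ be even and lie within $\varepsilon^{3/4}$ in $H^2$ of a soliton (3) with parameters $(\eta_0,x_0)$. Solve (7) with these initial values. Let $d(t)$ be the $H^1(-\ell,\ell)$ distance, minimized over $\alpha_\pm$, from $\psi(t)$ to the soliton (3) with parameters $(\eta,x)(\varepsilon^2t)$. Then, uniformly in $\ell$ and $\psi(0)$,*

$$
\lim_{\varepsilon\to0}\ \sup_{t\ge0}\,d(t)=0.\tag{8}
$$

*For each fixed $\tau_*$ and small $\varepsilon$, one also has $d(t)\le C(\tau_*)\varepsilon^{1/4}$ when $t\le\tau_*/\varepsilon^2$.*

The final state is read off from (7). Since $N_-$ increases and $2\eta=N_++N_-$ decreases, $\eta$ tends to a limit $\eta_\infty\ge N_-(0)/2$. The rates are polynomials in $x$ that vanish at $x=0$. Their sum, $\sum_m\rho_m(2m\Gamma W_m^2+\frac49k_m^2B_m^2)$, is positive for $0<x<1$, because $W_2\neq0$ if $a\ne0$ and $W_1\ne0$ if $a=0$. Hence $x$ decreases to zero, the oscillation (4) disappears, and

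$$
N_1:N_2\ \longrightarrow\ (1-\delta/\Gamma):(1+\delta/\Gamma).\tag{9}
$$

The coefficients in the first equation of (7) lie between $1$ and $3$. The total loss $2\eta_0-2\eta_\infty$ therefore lies between $N_+(0)/3$ and $N_+(0)$.

For small $x$, Eq. (7) gives $dx/d\tau=-\gamma x+O(x^2)$, with

$$
\gamma=\frac{2\pi^2\Omega^2}{\eta k_1}\,(b-a\cos\beta)^2\,\mathrm{sech}^2\frac{\pi k_1}{2\eta}.\tag{10}
$$

This rate vanishes exactly when $c_2=c_1\tan^2(\beta/2)$. In that case $dx/d\tau=-\nu x^2+O(x^3)$, where

$$
\nu=\frac{a^2\sin^2\beta}{\eta}\left(\frac{64}9\rho_1k_1^2\cos^2\beta+4\Gamma\rho_2\sin^2\beta\right)>0,
$$

and the Rabi amplitude decays only as $\tau^{-1/2}$.

We now prove the theorem in seven steps. Set $L=\varepsilon^{-1/4}$ and $t_*=\tau_*/\varepsilon^2$. A quantity is *negligible* if it is $O(\varepsilon^n)$ for every $n$. A function is *localized* if it and its derivatives decay exponentially in $z$. In the rotating frame $\psi=e^{-i\Gamma t\sigma}w$,

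$$
w_t=iw_{zz}+i\chi_\ell[G(w)+\varepsilon F(t,w)],\qquad F(t,w)=e^{i\Gamma t\sigma}F(e^{-i\Gamma t\sigma}w).\tag{11}
$$

We label solitons by $p=\eta e\in\mathbb C^2$, $|e|=1$, and write $\Phi_p=Qe$. The unperturbed motion is $\dot p=i\eta^2p$. We keep $\eta$ in a compact subinterval of $(0,\sqrt{2\Gamma})$ whose interior contains $[N_-(0)/2,\eta_0]$. All estimates are uniform there, and all derivatives in $p$ or $w$ are real-linear. Let

$$
Z_p=\partial_p\Phi_p,\quad A_p=i\partial_z^2+iG'(\Phi_p),\quad P=1-ee^\dagger,\quad T=\eta\tanh\eta z,
$$

$$
H_0=-\partial_z^2+\eta^2,\qquad H_-=H_0-2Q^2,\qquad H_+=H_0-6Q^2 .
$$

For $q=fe+h$ with $h=Pq$,

$$
(i\eta^2-A_p)q=i\left[(H_+\mathrm{Re}f+iH_-\mathrm{Im}f)\,e+H_-h\right].\tag{12}
$$

First, we construct the wave radiated by the soliton. Call $q(t,p,z)$ *outgoing of degree $n$* if it is smooth, even in $z$, satisfies $q(t,e^{i\alpha}p,z)=e^{i\alpha}q(t,p,z)$, and is a finite sum $\sum_mq_me^{-2im\Gamma t}$ of the following kind. For $m\le0$, $q_m$ is localized. For $m>0$ and $z>0$, it is a localized function plus $e^{ik_mz}$ times a polynomial of degree at most $n$. We claim that for such a source $s$ the equation

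$$
(\partial_t+i\eta^2-A_p)q+Z_pX=is\tag{13}
$$

has a solution with $X=X(p)\in\mathbb C^2$ and $q$ outgoing of degree $n+1$. If $s$ is localized, $q$ has degree $0$.

Subtracting cut-off solutions of the free equation, of the form polynomial times $e^{ik_m|z|}$, reduces the claim to localized $s$. The nonzero harmonics then obey

$$
\begin{aligned}
(H_--2m\Gamma)h_m&=Ps_m &&(m\ne0),\\
(H_0-4Q^2-2m\Gamma)f_m-2Q^2f_{-m}^*&=e^\dagger s_m &&(m>0),\\
(H_0-4Q^2+2m\Gamma)f_{-m}^*-2Q^2f_m&=(e^\dagger s_{-m})^* &&(m>0).
\end{aligned}\tag{14}
$$

Take $\mathrm{Im}\,k_m>0$ for $m<0$. The homogeneous solutions that are outgoing or decaying at $+\infty$ are known [7,14]. For the first equation the solution is $(k_m+iT)e^{ik_mz}$. For the pair they are

$$
\left((k_m+iT)^2,\ Q^2\right)e^{ik_mz},\qquad\left(Q^2,\ (k_{-m}+iT)^2\right)e^{ik_{-m}z}.
$$

Since $k_{\pm m}\ne i\eta$, every nonzero combination is incoming or growing at $-\infty$. With their mirror images they therefore form a fundamental system. Variation of constants gives a unique solution that is outgoing or decaying at both ends, and it is even by uniqueness.

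For $m=0$ we take $e^\dagger X$ real. Then (13) reads

$$
H_+\mathrm{Re}f_0=\mathrm{Re}\,e^\dagger s_0,\quad H_-\mathrm{Im}f_0=\mathrm{Im}\,e^\dagger s_0+(e^\dagger X)\partial_\eta Q,\quad H_-h_0=Ps_0+i(Q/\eta)PX .
$$

On even functions $H_+$ is invertible, and $H_-$ has kernel $Q$. Because $\int Q\,\partial_\eta Q\,dz=1$, a unique $X$ makes the last two right sides orthogonal to $Q$. We choose $\mathrm{Im}f_0$ and $h_0$ orthogonal to $Q$. The construction is smooth in $p$ and phase covariant, which proves the claim.

Let $(q^{(1)},X^{(1)})$ solve (13) with $s=F(t,\Phi_p)$. Here $e^\dagger s$ is real, so $e^\dagger X^{(1)}=0$, and differentiation along $X^{(1)}$ leaves $\eta$ and $k_m$ unchanged. The source

$$
s=i\,\partial_pq^{(1)}X^{(1)}+F'(t,\Phi_p)q^{(1)}+\tfrac12G''(\Phi_p)(q^{(1)},q^{(1)})
$$

thus has degree $0$. It defines $(q^{(2)},X^{(2)})$, with $q^{(2)}$ of degree $1$.

We need only the tails $q^{(1)}_m\simeq a_me^{ik_m|z|}$, $m=1,2$. Write $F(t,e)=\sum_{|m|\le2}\mathsf F_me^{-2im\Gamma t}$ and $k=k_m$. Multiply (14) by the oscillating homogeneous solutions and integrate. Only $z=-\infty$ contributes a boundary term, and

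$$
\begin{aligned}
-2ik(k-i\eta)\,Pa_m&=P\mathsf F_m\int Q^3(k+iT)e^{ikz}dz=\tfrac23kI\,P\mathsf F_m,\\
-2ik(k-i\eta)^2e^\dagger a_m&=e^\dagger\mathsf F_m\int Q^3[(k+iT)^2+Q^2]e^{ikz}dz=\tfrac12(k^2+\eta^2)I\,e^\dagger\mathsf F_m .
\end{aligned}
$$

Here $I=\int Q^3e^{ikz}dz=\frac\pi2(k^2+\eta^2)\,\mathrm{sech}(\pi k/2\eta)$. We used $\int TQ^3e^{ikz}dz=ikI/3$ and $\int Q^5e^{ikz}dz=(k^2+9\eta^2)I/12$.

To find $\mathsf F_m$, parametrize $e$ as in (3) with $x=\cos^2(\vartheta/2)$, and put $e^\perp=2\partial_\vartheta e$. On unit spinors $W=a(1+s_3^2)+2bs_3$. By (4) this equals $W_0+2W_1\cos\varphi+2W_2\cos2\varphi$. Since $F=\partial W/\partial\psi^*$,

$$
e^\dagger F(t,e)=2W,\qquad e^{\perp\dagger}F(t,e)=\partial_\vartheta W+\frac{i}{\sin\vartheta}\,\partial_\varphi W .
$$

The coefficients of $e^{-im\varphi}$ are $2W_m$ and $\partial_\vartheta W_m+mW_m/\sin\vartheta=B_m$. Therefore

$$
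a_m=\frac{iIe^{-im\varphi_0}}{2k(k-i\eta)}\left[(k+i\eta)W_me+\tfrac23kB_me^\perp\right],\qquad 4k_m|\langle\pm|a_m\rangle|^2=R_m^\pm .\tag{15}
$$

Second, we separate the atoms that have left. Define

$$
V(t,p)=\Phi_p+\chi_{16L}\,(\varepsilon q^{(1)}+\varepsilon^2q^{(2)}),\qquad X=i\eta^2p+\varepsilon X^{(1)}+\varepsilon^2X^{(2)}.
$$

Insert $V$ in (11) with $\dot p=X$. Cutoffs that multiply localized terms can be dropped at negligible cost, since $\ell\ge\ln^2\varepsilon$. The orders $1$, $\varepsilon$ and $\varepsilon^2$ cancel by construction, except for derivatives of $\chi_{16L}$. The higher orders and their $z$ derivatives are $O(\varepsilon^3(1+z^2))$ and are supported in $|z|\le32L$. Hence

$$
\partial_tV+\partial_pV\,X-iV_{zz}-i\chi_\ell(G+\varepsilon F)(V)=E+O_{W^{2,1}}(\varepsilon^{9/4}).\tag{16}
$$

Here $E$ is a finite sum of terms $E_m(|z|/L)e^{ik_m|z|}$, $m>0$, whose envelopes are bounded in $C_c^\infty([16,32])$.

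Choose a smooth $\Pi(k)$, compactly supported in $k>0$ and equal to $1$ near all these $k_m$. Apply $\Pi(-i\partial_z)$ to the right half of $E$ and add the mirror image. The result $E^\sharp$ differs negligibly from $E$, in $W^{2,1}$ and in $H^4$, because the envelopes vary on the scale $L$. For any path $p(t)$ put

$$
u(t)=-\int_0^{\min(t,t_*)}e^{i(t-t')\partial_z^2}E^\sharp(t',p(t'))\,dt'.
$$

For $z'>z$ and $t\ge0$, the phase in the kernel $\int\Pi(k)e^{ik(z-z')-ik^2t}dk$ is not stationary. Repeated integration by parts gives, for all $j$ and $n$,

$$
|\partial_z^ju(t,z)|\le C_{jn}\,t_*L\,[L+\max(t-t_*,0)]^{-n},\qquad|z|\le8L.\tag{17}
$$

So $w_{\rm far}=(1-\chi_{4L})u$ solves $(\partial_t-i\partial_z^2)w_{\rm far}=-E$ up to negligible terms for $t\le t_*$. It vanishes for $|z|\le4L$ and does not enter the nonlinearity. Its Sobolev norms grow at most as a power of $1/\varepsilon$.

Third, we fix $p(t)$ by the standard modulation method [15]. The form $\omega(v,v')=\mathrm{Im}\int v^\dagger v'dz$ is nondegenerate on the range of $Z_p$, which is spanned by $\partial_\eta Q\,e$, $iQe$, $Qe^\perp$ and $iQe^\perp$. By the implicit function theorem we may impose $\omega(Z_pv,w-V)=0$ for all $v\in\mathbb C^2$. Write

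$$
w=V+w_{\rm far}+r,\qquad\xi=\dot p-X(p),\qquad\zeta(t)=\|r(t)\|_{W^{2,\infty}}.
$$

Then $\omega(Z_pv,r)$ is negligible. Also $|p(0)-p_0|+\|r(0)\|_{H^2}\lesssim\varepsilon^{3/4}$, where $p_0$ labels the initial soliton, because $\|V-\Phi_p\|_{H^2}\lesssim\varepsilon L^{1/2}$.

For a time interval $J$ let $\mathcal N(J)=\sup_J\|r\|_{H^2}+\|\zeta\|_{L^4(J)}$. We work on the largest interval $[0,t_1]\subset[0,t_*]$ on which $\mathcal N\le\varepsilon^{2/3}$ and $\eta$ stays in its allowed range. By (11) and (16),

$$
r_t=A_pr-Z_p\xi+g,\qquad\|g\|_{W^{2,1}}\lesssim\varepsilon^{9/4}+\varepsilon\zeta+\zeta^2+\varepsilon^{1/2}|\xi| .
$$

Indeed, the terms linear in $r$ have coefficients of size $O(\varepsilon)$ in $W^{2,1}$. The quadratic terms have coefficients of size $O(1)$ in that norm. The cubic terms are $O(\zeta\|r\|_{H^2}^2)$, and $\|\partial_pV-Z_p\|_{W^{2,1}}\lesssim\varepsilon L^2=\varepsilon^{1/2}$.

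Now differentiate the orthogonality condition. Along $\dot p=i\eta^2p$, the flow $r_t=A_pr$ preserves $\omega$ and transports the range of $Z_p$, so the leading terms cancel. Up to negligible terms, what remains is $|\xi|\lesssim\|g\|_{L^1}+(\varepsilon+|\xi|)\|r\|_{L^\infty}$. Absorbing the small multiples of $|\xi|$, we obtain

$$
|\xi|+\|g\|_{W^{2,1}}\lesssim\varepsilon^{9/4}+\varepsilon\zeta+\zeta^2,\qquad|\dot\eta|\lesssim\varepsilon^2+|\xi|.\tag{18}
$$

Fourth, we remove the soliton from the equation for $r$. The polarization $e$ turns at a rate of order $\varepsilon$, so it cannot be frozen over times of order $\varepsilon^{-2}$. We therefore use a transformation that is independent of $e$ far from the soliton. Let $S=\partial_z+T$. From $Q'=-TQ$, $T'=Q^2$ and $T^2+Q^2=\eta^2$, direct expansion gives

$$
SH_-=H_0S,\qquad(S^2+2Q^2)H_-=H_0S^2,\qquad S^2H_+=H_0(S^2+2Q^2).\tag{19}
$$

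Darboux identities of this type are familiar for scalar solitons [10,16]. For even $r=fe+h$ and $z>0$, define

$$
y=D_pr=(S^2f+2Q^2\,\mathrm{Re}f)\,e+(\partial_z+\eta)Sh .\tag{20}
$$

The operator $D_p$ equals $(\partial_z+\eta)^2$ plus a first-order operator with localized coefficients. It annihilates the range of $Z_p$, because $S(vQ)=v'Q$, $\eta\partial_\eta Q=(1-zT)Q$ and $(1-zT)''=-2Q^2(1-zT)$.

The function $r-Z_pr(t,0)$ thus solves the differential equation (20) with zero Cauchy data at $z=0$. By Gronwall's inequality, the propagator of this equation is $O(e^{-\eta(z-z')/2})$ for $z\ge z'\ge0$. The orthogonality condition then determines $r(t,0)$. Up to negligible terms, it follows that

$$
\|r\|_{H^2}\lesssim\|y\|_{L^2}\lesssim\|r\|_{H^2},\qquad\zeta\lesssim\|y\|_{L^\infty}.\tag{21}
$$

By (12) and (19), $D_p$ maps the flow $r_t=A_pr$, $\dot p=i\eta^2p$ to $y_t=iy_{zz}$ on $z>0$. The first term of (20) is even and $Sh$ is odd, so $y_z=\eta Py$ at $z=0$. The even extension of $y$ therefore satisfies

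$$
y_t=iy_{zz}-i\,\delta_0(z)K(t)\,y(t,0)+g_1+g_2,\qquad K=2\eta P\ge0,\tag{22}
$$

where $\delta_0$ is the Dirac function. The term $g_1$ collects $D_pg$ and the localized part of $[\partial_pD_p(\dot p-i\eta^2p)]r$. The remaining term is $g_2=2\dot\eta(\partial_z+\eta)r$. By (18),

$$
\|g_1\|_{L^1}\lesssim\varepsilon^{9/4}+\varepsilon\zeta+\zeta^2,\qquad\|g_2\|_{L^2}\lesssim(\varepsilon^2+|\xi|)\|r\|_{H^2}.\tag{23}
$$

Fifth, we show that (22) disperses like the free equation, however $K(t)\ge0$ varies. Let $\mathcal S=L_t^\infty L_z^2\cap L_t^4L_z^\infty$. On any interval $J$ starting at $t_0$ we claim, with an absolute constant,

$$
\|y\|_{\mathcal S}\lesssim\Lambda\equiv\|y(t_0)\|_{L^2}+\|g_1\|_{L_t^{4/3}L_z^1}+\|g_2\|_{L_t^1L_z^2}.\tag{24}
$$

For the solution $y^0$ with $K=0$, this is the Strichartz estimate [13]. Put $n(t)=K(t)y(t,0)$ on $J$ and $n=0$ elsewhere. Then $y=y^0-i\mathcal Bn$, where the boundary potential (compare Ref. [17]) is

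$$
\mathcal Bn=\int_{-\infty}^te^{i(t-t')\partial_z^2}\delta_0\,n(t')\,dt'=\int\frac{e^{-i\lambda t+i\sqrt\lambda|z|}}{2\sqrt\lambda}\,\hat n(\lambda)\frac{d\lambda}{2\pi},
$$

with $\sqrt\lambda=i\sqrt{|\lambda|}$ for $\lambda<0$. Let $\|n\|_*^2=\int|\lambda|^{-1/2}|\hat n|^2d\lambda$.

The part $\lambda=k^2>0$ of $\mathcal Bn$ is a free wave of $L^2$ norm $\lesssim\|n\|_*$, evaluated at $|z|$. The part $\lambda=-k^2<0$ equals $\pi^{-1}\int v(t,|z|s)(1+s^2)^{-1}ds$, where $v$ is a time-reversed free wave of norm $\lesssim\|n\|_*$. The free estimate and Minkowski's inequality give $\|\mathcal Bn\|_{\mathcal S}\lesssim\|n\|_*$. The advanced potential obeys the same bound, so by duality $|\int n^\dagger y^0(t,0)\,dt|\lesssim\Lambda\|n\|_*$.

Pairing $y=y^0-i\mathcal Bn$ at $z=0$ with $n$ yields

$$
\int_J(y^\dagger Ky)(t,0)\,dt+\int_{\lambda<0}\frac{|\hat n|^2d\lambda}{4\pi\sqrt{|\lambda|}}+i\int_{\lambda>0}\frac{|\hat n|^2d\lambda}{4\pi\sqrt\lambda}=\int n^\dagger y^0(t,0)\,dt .
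$$

All three integrals on the left are nonnegative. Taking real and imaginary parts gives $\|n\|_*\lesssim\Lambda$, which proves (24).

Now take $|J|\le\theta/\varepsilon^2$ with $\theta\le1$. Hölder's inequality gives

$$
\|\zeta\|_{L^{4/3}}\le|J|^{1/2}\mathcal N,\quad\|\zeta^2\|_{L^{4/3}}\le|J|^{1/4}\mathcal N^2,\quad\|\zeta\|_{L^1}\le|J|^{3/4}\mathcal N,\quad\|\zeta^2\|_{L^1}\le|J|^{1/2}\mathcal N^2.
$$

With (18), (21), (23) and (24), we find

$$
\mathcal N(J)\lesssim\|r(t_0)\|_{H^2}+\varepsilon^{3/4}+(\theta^{1/2}+\varepsilon^{1/6})\,\mathcal N(J).
$$

For a small fixed $\theta$ the last term is absorbed. Iteration over at most $1+\tau_*/\theta$ intervals gives

$$
\mathcal N([0,t_1])\le C(\tau_*)\,\varepsilon^{3/4}.\tag{25}
$$

Sixth, we obtain (7) from the balance of atoms and energy, as in the formal theory [8] but with controlled errors. Insert the weight $\chi_{2L}$ in (2) and call the results $\mathcal M_L$ and $\mathcal E_L$. In terms of the populations $N_\pm$ of $\Phi_{p(t)}$,

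$$
\mathcal M_L=2\eta+O(\varepsilon^{3/4}),\qquad\mathcal E_L=-\tfrac23\eta^3+\Gamma(N_+-N_-)+O(\varepsilon^{3/4}).\tag{26}
$$

Equation (1) is linear on the support of $\chi_{2L}'$, so

$$
\dot{\mathcal M}_L=2\,\mathrm{Im}\int\chi_{2L}'\,w^\dagger w_z\,dz,\qquad\dot{\mathcal E}_L=2\,\mathrm{Im}\int\chi_{2L}'\,(w_z^\dagger w_{zz}+\Gamma w^\dagger\sigma w_z)\,dz .
$$

On this support $w=\varepsilon\sum_{m=1}^2a_me^{i(k_m|z|-2m\Gamma t)}+O(\varepsilon^2L+\zeta)$, together with two derivatives. The cross terms between $m=1$ and $m=2$ are negligible, since $k_2-k_1$ is bounded below. By (15),

$$
\dot{\mathcal M}_L=-\varepsilon^2\sum_{m,\pm}R_m^\pm,\qquad\dot{\mathcal E}_L=-\varepsilon^2\sum_{m,\pm}(k_m^2\pm\Gamma)R_m^\pm,\tag{27}
$$

up to errors $O(\varepsilon^3L+\varepsilon\zeta+\zeta^2)$. By (25), these errors integrate to $O(\varepsilon^{1/4})$.

Without the errors, (26) and (27) are equivalent to (7), because $k_m^2+\eta^2=2m\Gamma$. The change of variables (26) is smoothly invertible and the rates are Lipschitz. Gronwall's inequality therefore keeps the true $N_\pm$ within $C(\tau_*)\varepsilon^{1/4}$ of the solution of (7). This and (25) improve both conditions that define $t_1$, so $t_1=t_*$. Since $x(\tau)$ stays in a compact subset of $(0,1)$ for $\tau\le\tau_*$, the bound $d(t)\le C(\tau_*)\varepsilon^{1/4}$ follows.

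Seventh, we exclude a later revival. For $t\ge t_*$ the field $u$ is a free wave. Hence $\tilde\psi=\psi-e^{-i\Gamma t\sigma}u$ satisfies (1) with an extra force, whose $H^1$ norm has negligible time integral by (17). Its atom number and energy thus change negligibly on $[t_*,\infty)$. At $t_*$ it is within $O(\varepsilon^{3/4})$ of a soliton in $H^1(\mathbb R)$, so for small $\varepsilon$ its $H^1$ bound is independent of $\tau_*$.

The sharp Gagliardo-Nirenberg inequality $\int|\psi|^4dz\le\mathcal M^{3/2}\|\psi_z\|_{L^2}/\sqrt3$ shows that

$$
\mathcal G(\psi)=\int(|\psi_z|^2-|\psi|^4)\,dz+\mathcal M^3/12\ge0 .
$$

Let $\tilde\psi_\pm=\langle\pm|\tilde\psi\rangle$. Conservation of $\mathcal E+\Gamma\mathcal M+\mathcal M^3/12$ and $\chi_\ell\le1$ give, for all $t\ge t_*$ and as $\varepsilon\to0$,

$$
\mathcal G(\tilde\psi)+2\Gamma\|\tilde\psi_+\|_{L^2}^2\le2\Gamma N_+(\tau_*)+o(1).
$$

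Since $\tilde\psi$ is bounded, this implies $\|\tilde\psi_+\|_{H^1}^2+\mathcal G(\tilde\psi_-)\lesssim N_+(\tau_*)+o(1)$.

By the theorem of Cazenave and Lions [18], any scalar sequence with $\mathcal M\to2\eta_\infty$ and $\mathcal G\to0$ converges in $H^1$ to $\eta_\infty\mathrm{sech}\,\eta_\infty z$, up to phases and translations. Evenness removes the translations. On $|z|\le\ell$, $\psi-\tilde\psi$ is negligible by (17). Letting $\varepsilon\to0$ and then $\tau_*\to\infty$, so that $N_+(\tau_*)\to0$, proves (8). ∎

For the parameters of Ref. [5], $\delta=0.25$, $\Omega=0.75$ and $\mathcal M\approx1.27$. Thus $\eta^2<0.41<2\Gamma$, and (9) gives $0.342:0.658$. The two runs there have $(C_1,C_2)=(0.5,1)$ and $(1,0.5)$. The second, which was reported to oscillate longer, lies close to the ratio $C_2/C_1=\tan^2(\beta/2)=0.519$ at which (10) vanishes. This comparison is only indicative, since those runs involve two solitons, hard walls and mismatches of order one.

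For such mismatches we can still determine exactly on which side of (9) a stationary state lies. Let $\chi_\ell\equiv1$, $\delta\ge0$ and $C_j\ge0$. Let $\psi=e^{i\mu t}(u_1,-u_2)^T$ be an $H^1$ solution with $u_j>0$. The dilation identity $2\|\psi_z\|^2=\int(|\psi|^4+\varepsilon W)dz$ and the Gagliardo-Nirenberg inequality give

$$
2u_1u_2\le\|\psi\|_{L^2}\|\psi_z\|_{L^2}\le n_*\equiv(1+\max_jC_j)\,\mathcal M^2/(2\sqrt3).
$$

With $\kappa=\tan(\beta/2)\le1$ and $v=u_1-\kappa u_2$, Eq. (1) yields

$$
(v'u_2-vu_2')'=v\left[\Omega(u_1+u_2/\kappa)-2C_1u_1u_2(u_1+\kappa u_2)\right]+2(C_2-\kappa^2C_1)u_1u_2^3 .
$$

If $C_2>\kappa^2C_1$ and $C_1n_*\le\Omega$, the right side is positive wherever $v\ge0$. The left side has nonpositive integral over any maximal interval with $v>0$. Hence $v\le0$, $v\not\equiv0$, and $N_1/N_2<\kappa^2$. If instead $C_2<\kappa^2C_1$ and $C_1n_*\le\Omega/(1-\cos\beta)$, the right side is negative wherever $v\le0$, and the same argument gives $N_1/N_2>\kappa^2$.

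In Ref. [5], $n_*<0.94$, so the two runs fall under these two cases in turn. Every such stationary state has $N_1/\mathcal M$ below $\sin^2(\beta/2)\approx0.342$ for the first parameter set and above it for the second. The reported values $0.32$ and $0.35$ lie on these sides.

In summary, we have proved that an arbitrarily weak mismatch of scattering lengths drives a Rabi-oscillating soliton to the lower dressed state, and that the oscillation never revives. Equations (5)–(7) give the whole relaxation, including the atom loss. The theorem covers one soliton with $\eta_0^2<2\Gamma$, even data, and a long but finite interaction region. We have not proved it for an infinite uniformly interacting guide, where the emitted waves can overtake one another and focus.
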